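\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\Large Boundary Monopoles and Supergroup WZW Models\\[2mm] of Topological M-Strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the boundary chiral algebra of the topologically twisted ABJ(M) and BLG models beyond perturbation theory. An explicit change of variables turns the twisted theory, with its boundary condition, into a supergroup Chern-Simons theory. We include the boundary monopoles of the positive-level gauge factor by taking cohomology on the affine Grassmannian of the supergroup, and we prove a Borel-Weil-Bott theorem for this cohomology. The boundary algebra lies in a single degree. It is the simple affine vertex superalgebra of $\mathfrak{gl}(N|M)$, $\mathfrak{psl}(N|N)$ or $\mathfrak{osp}(2|2r)$ when the ranks obey the ABJ bound, and it vanishes otherwise. For $\mathfrak{gl}(N|M)$, every Young diagram Wilson line in the fundamental alcove ends on the corresponding irreducible integrable module, whatever its atypicality.
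\end{abstract}

\tableofcontents

\section{Introduction}

M2-branes ending on M5-branes offer a rare way to approach the six-dimensional $(2,0)$ theory from a Lagrangian. The membranes are described by the BLG and ABJ(M) models \cite{BL,Gus,ABJM,ABJ}, so the intersection becomes a boundary problem in Chern-Simons matter theory. Okazaki and Smith \cite{OS} wrapped the membranes on a curve in K3 and twisted the theory. They proposed that the intersection, the topological M-string, is governed by a WZW model on $PSL(2|2)$ or $GL(N|N)$, and on $GL(N|M)$ or $OSp(2|2r)$ for the other $\mathcal N=6$ theories. Their argument is classical, and it infers the fermionic couplings from symmetry. In \cite{OS2} they computed indices by taking the states to form integrable modules.

The perturbative side of this picture is understood for Gaiotto-Witten theories \cite{GW}, which have no twisted hypermultiplets. Their twist is a supergroup Chern-Simons theory \cite{KS}. Garner \cite{Gar1} showed that the perturbative boundary algebra is an affine superalgebra, and expected boundary monopoles to turn it into the WZW algebra. These monopoles have been included for abelian gauge groups \cite{GN,BCDN}, where they only add spectral flow sectors. For Yang-Mills theories with a Nahm pole they are studied in \cite{Yos}. At a non-abelian Dirichlet boundary they can remove perturbative states and create new ones in other cohomological degrees, and an index cannot detect the latter if they come in pairs.

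Our aim is to compute their effect exactly. For the twisted $U(N)_k\times U(M)_{-k}$ theory with $N\ge M$, consider a Wilson line labelled by a Young diagram $Y$, with first row $Y_1$ and first column $Y_1^T$. We prove that if
\begin{equation}\label{alcove}
Y_1+\max(Y_1^T,\,N-M)\le k ,
\end{equation}
then the operators at the end of the line lie in degree zero and form an irreducible integrable $\widehat{\mathfrak{gl}}(N|M)$-module. For the empty diagram this is the simple affine vertex superalgebra. That statement also holds for the BLG model and the $\mathcal N=6$ orthosymplectic theories. Thus the chiral algebra of the proposed WZW model, its null vectors and a family of its primary fields all follow from the gauge theory.

We take three things from physics: the twisted superfield action \cite{ACMV,CDG}, the one-loop boundary level \cite{DGP}, and the prescription of Costello, Dimofte and Gaiotto \cite{CDG} for boundary monopoles. The last is a proposal, and we adopt it as a definition in the form (\ref{def}). From there on the results are theorems. The vacuum character is the Kac-Wakimoto formula \cite{KW}, proved by Gorelik and Kac \cite{GK}, and the integrable quotient of the vacuum module is known to be simple \cite{GS}. What we add is the vanishing of higher cohomology, and both vanishing and irreducibility for Wilson lines, which in general are not maximally atypical.

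Section \ref{s2} sets up the twisted theory. Section \ref{s3} imposes the boundary condition, removes the twisted hypermultiplets and constructs the complex of boundary monopoles. Section \ref{s4} computes its cohomology, and section \ref{s5} lists what remains open.

\section{Topological M-strings}\label{s2}

The membranes wrap a holomorphic curve $\Sigma\subset\mathrm{K3}$ with coordinate $z$, and extend along $t\ge0$ away from the fivebranes. The twist of \cite{OS} turns one of the four complex scalars into a $(1,0)$-form $\Phi$ on $\Sigma$ and leaves the other three as scalars.

We treat the three families with $\mathcal N\ge6$ supersymmetry together. Each is specified by a Lie superalgebra $\g=\g_0\oplus\g_1$ with $\g_1=R\oplus R^*$ \cite{HLLLP}:
\begin{equation}\label{table}
\begin{array}{cccc}
\g&\text{gauge group}&\g^\sharp&h^\vee\\ \hline
\mathfrak{gl}(N|M)&U(N)_k\times U(M)_{-k}&\mathfrak{sl}(N)&N-M\\
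\mathfrak{psl}(N|N)&SU(N)_k\times SU(N)_{-k}&\mathfrak{sl}(N)&0\\
\mathfrak{osp}(2|2r)&USp(2r)_k\times SO(2)_{-2k}&\mathfrak{sp}(2r)&r
\end{array}
\end{equation}
Here $N\ge2$ and $N\ge M\ge1$, and $\g^\sharp$ is the simple factor of positive level. The BLG model is the case $\mathfrak{psl}(2|2)$. We take $k\ge1$, since the sign of $k$ can be reversed together with the chirality of the boundary condition. The invariant form $(\,,\,)$ is the supertrace, with the sign that gives long roots of $\g^\sharp$ norm $2$.

In $\mathcal N=2$ language there are chiral multiplets $Z\in\g_1$, $X\in R$ and $\Phi\in R^*$. The first forms the hypermultiplets and the other two the twisted hypermultiplets. The superpotential is $\langle\Phi,\mu X\rangle$, where $\mu=\frac12[Z,Z]$.

Let $\Omega'$ denote forms in $d\bar z$ and $dt$, and split the exterior derivative as $d=d'+\partial$. The holomorphic-topological twist has the Batalin-Vilkovisky (BV) superfields \cite{ACMV,CDG}
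\begin{equation}
\begin{aligned}
A&\in\Omega'\otimes\g_0,& Z&\in\Omega'\otimes\g_1,& X,\chi&\in\Omega'\otimes R,\\
B&\in\Omega'dz\otimes\g_0,& \Psi&\in\Omega'dz\otimes\g_1,& \eta,\Phi&\in\Omega'dz\otimes R^*.
\end{aligned}
\end{equation}
We count one-forms and generators of $\g_1$ as odd. Then $X$ and $\eta$ are even and the other superfields are odd. With $D=d'+A$ and $F=D^2$, the action is
\begin{equation}\label{S0}
S_0=\frac{k}{2\pi}\int (B,F)+\tfrac12(A,\partial A)+(\Psi,DZ)+\langle\eta,DX\rangle-\langle\Phi,D\chi\rangle+\langle\Phi,\mu X\rangle .
\end{equation}
The BV symplectic form is proportional to $\delta\vartheta$, where $\delta$ is the odd differential on field space and
\begin{equation}
\vartheta=\int (B,\delta A)+(\Psi,\delta Z)+\langle\eta,\delta X\rangle-\langle\Phi,\delta\chi\rangle .
\end{equation}

A second scalar supercharge makes the twist topological. It adds
\begin{equation}\label{S1}
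S_1=\frac{k}{2\pi}\int\tfrac12(Z,\partial Z)+(B,\mu)+\langle\eta,\chi\rangle ,
\end{equation}
which is the sum of the deformations found in \cite{Gar1,Gar2} for the two kinds of multiplet separately.

The charges leave no room for other terms. Give all chiral multiplets R-charge $\frac12$. Each matter superfield then has cohomological degree $\frac12$, with twisted spin $\frac14$ for $Z,X,\Phi$ and $\frac34$ for $\Psi,\eta,\chi$. The axial symmetry gives $Z,\eta,\chi$ charge $1$ and $\Psi,X,\Phi$ charge $-1$. A term of order $j$ in the second supercharge has degree $2-j$, spin $1+\frac j2$ and axial charge $2j$. This is impossible for $j>1$. For $j=1$ the only flavour neutral structures are the three in (\ref{S1}), and the master equation fixes their ratios.

\section{Boundary Conditions}\label{s3}

\subsection{Supersymmetric boundary conditions}

At $t=0$ we impose
\begin{equation}\label{bc}
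A\big|=Z\big|=X\big|=\chi\big|=0 .
\end{equation}
This fixes the six real scalars, leaves $\Phi$ free, and sets one chiral component of the gauge field to zero, as in the combined M5-M5$'$ conditions of \cite{OS}. That paper also imposes Basu-Harvey type equations. We do not, since (\ref{bc}) is already Lagrangian.

Define $\nu\in\Omega'dz\otimes\g_0$ by $(\nu,x)=\langle\Phi,xX\rangle$, and put
\begin{equation}\label{shift}
B'=B+\nu,\qquad \chi'=\chi+DX,\qquad \eta'=\eta-D\Phi .
\end{equation}
This change of variables is triangular and polynomial, it is defined on every gauge bundle, and it preserves (\ref{bc}). Since $\delta(DX)=\delta A\,X-D\delta X$,
\begin{equation}
\vartheta'-\vartheta=\int\langle\Phi,D\delta X\rangle-\langle D\Phi,\delta X\rangle=-\int d'\langle\Phi,\delta X\rangle=0 ,
\end{equation}
so it is canonical. Using $D\chi=D\chi'-FX$, the terms of $S_0+S_1$ which contain twisted hypermultiplets become
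\begin{equation}
\langle\eta,\chi'\rangle-\langle\Phi,D\chi'\rangle+\langle\Phi,(F+\mu)X\rangle
=\langle\eta',\chi'\rangle+(\nu,F+\mu)+d'\langle\Phi,\chi'\rangle .
\end{equation}
The total derivative drops out by (\ref{bc}). The middle term replaces $B$ by $B'$ in $(B,F+\mu)$. Now set $a=A+Z$ and $b=B'+\Psi$. The remaining terms are $(b,d'a+\frac12[a,a])+\frac12(a,\partial a)$, so in terms of $\mathbb A=a+b$ we obtain
\begin{equation}\label{CS}
S_0+S_1=\frac{k}{4\pi}\int(\mathbb A,d\mathbb A)+\tfrac13(\mathbb A,[\mathbb A,\mathbb A])\;+\;\frac{k}{2\pi}\int\langle\eta',\chi'\rangle .
\end{equation}
This is Chern-Simons theory for $\g$ with the chiral condition $a|=0$, plus auxiliary fields. It combines, in the presence of a boundary, the result of \cite{KS} with the observation of \cite{KLL} that twisted hypermultiplets are BRST exact up to a shift of the gauge field. In particular it fixes the fermionic couplings that were inferred in \cite{OS}.

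The boundary values of $\Phi$ and $\eta'$ are paired by the differential and drop out of cohomology. The boundary value of $b$ is a $\g$-valued current \cite{Gar1}. Its level is shifted by the boundary anomaly \cite{DGP}. The fields $X$ and $\Phi$ have opposite boundary conditions, so their contributions cancel. The gauginos and $Z$ together contribute minus one half of the Killing form of $\g$:
\begin{equation}
\kappa=k\,(\,,\,)-\tfrac12\,\mathrm{Kil}_{\g}.
\end{equation}
For $\mathfrak{gl}(N|M)$ this reads $\kappa(x,y)=K\str(xy)+\str x\str y$. In all cases $\g^\sharp$ has level
\begin{equation}
K=k-h^\vee .
\end{equation}

Let $\hg$ be the affine superalgebra at level $\kappa$. A Wilson line of $\mathbb A$ in a finite-dimensional irreducible representation $E$ may end on the boundary. Its perturbative end-point operators form the module $\mathbb V(E)$ induced from $E$, whose irreducible quotient we call $L(E)$.

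\subsection{Boundary monopoles}

The prescription of \cite{CDG} computes the full space of boundary operators from the cohomology of the affine Grassmannian, with coefficients in the level line bundle and the bundle of matter operators. By (\ref{CS}) the twisted hypermultiplets are contractible fibre by fibre. The hypermultiplets supply the odd directions of the Grassmannian of the supergroup $G$ with Lie superalgebra $\g$.

We use Kashiwara's model \cite{Kas} of the Grassmannian. Let $\cX$ be the neutral component of $G((z))/G[z^{-1}]$, the moduli space of $G$-bundles on $\mathbb P^1$ trivialized near $z=0$. Odd coordinates are nilpotent, so the topological space and its stratification are those of the even group. There is a line bundle $\cL$ of level $\kappa$, built from Berezinians of cohomology. There is also a vector bundle $\cE$, associated with $E$ at $z=\infty$. The open cell $\cU=G[[z]]/G$ is an affine superspace, and
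\begin{equation}
\Gamma(\cU,\cL\otimes\cE)=\mathbb V(E)^\vee ,
\end{equation}
where $\vee$ denotes the contragredient module. Thus $\cU$ is the perturbative sector.

Let $\widehat W$ be the affine Weyl group of $\g^\sharp$. The monopoles of $\g^\sharp$ fill out the open set $\cX^\sharp=\bigcup_{w\in\widehat W}w\cU$. We define the space of boundary operators to be the contragredient of
\begin{equation}\label{def}
\cH^\bullet(E)=H^\bullet(\cX^\sharp,\cL\otimes\cE).
\end{equation}
Restriction to $\cU$ dualizes to the map from perturbative operators to exact ones.

The definition omits the monopoles of the negative-level factor. This is the usual choice for a supergroup WZW model, where that factor is integrated over a contractible real form such as $GL(M,\mathbb C)/U(M)$. We show in section \ref{vac} that including the $SU(M)$ monopoles would give zero. Sectors with non-zero total $U(N)$ flux are translates of $\cX^\sharp$, so they contribute spectral flows of (\ref{def}).

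\subsection{The monopole complex}\label{complex}

We first fix the root system. Let $\epsilon_i$ and $\delta_l$ be the standard weights, with the $\epsilon_i$ belonging to $\g^\sharp$. For $\mathfrak{psl}(N|N)$ the baryon number supplies one more grading, so weights lie in the root lattice of $\mathfrak{gl}(N|N)$. We order the weights as
\begin{equation}\label{order}
\epsilon_1>\delta_1>\epsilon_2>\delta_2>\cdots ,
\end{equation}
with the surplus $\epsilon_i$ last. The simple roots of $\widehat{\mathfrak{gl}}(N|M)$ are the differences of neighbours in (\ref{order}), together with $\delta-\epsilon_1+\epsilon_N$ if $N>M$, or $\delta-\epsilon_1+\delta_N$ if $N=M$. Here $\delta$ is the null root. For $\widehat{\mathfrak{osp}}(2|2r)$ they are the differences of neighbours, together with $\delta-2\epsilon_1$ and $2\epsilon_r$. The last root is replaced by $\epsilon_1+\delta_1$ if $r=1$.

Put $\widehat\rho=\rho+h^\vee\Lambda_0$ and $S=\{\epsilon_l-\delta_l\}$. These lists show three things.
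\begin{enumerate}
\item[(i)] Every simple root $\gamma$ has $(\widehat\rho,\gamma)=\frac12(\gamma,\gamma)\ge0$.
\item[(ii)] The elements of $S$ are mutually orthogonal isotropic simple roots. Every other simple root is congruent, modulo $\mathbb ZS$, to a simple root of $\hg^\sharp$.
\item[(iii)] The affine simple root $\alpha_0$ of $\hg^\sharp$ has $(\widehat\rho,\alpha_0)=1$ if $h^\vee>0$, and $(\widehat\rho,\alpha_0)=0$ if $h^\vee=0$.
\end{enumerate}

A vector of $\g$-weight $e$ and energy $n$ has \emph{shifted weight} $\xi=e+\rho+k\Lambda_0-n\delta$. Let $\mathbb M(\xi)$ be the Verma module with this shifted highest weight. Since $\kappa+\frac12\mathrm{Kil}_\g=k(\,,\,)$, the Sugawara construction applies \cite{FS}. The difference between $L_0$ and the energy commutes with $\hg$, and it acts on $\mathbb M(\xi)$ as $[(\xi,\xi)-(\rho,\rho)]/2k$. Hence the shifted highest weights of all composition factors of $\mathbb M(\xi)$ have the same norm as $\xi$.

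We now apply Kempf's construction \cite{Kempf,Kumar}. Let $w$ run over the shortest representatives of $\widehat W$ modulo the finite Weyl group. They are labelled by the abelian fluxes of $\g^\sharp$, and they send the positive even roots of $\g$ to positive roots.

The cell $w\cU$ has exponential coordinates of weights $-w\alpha$, where $\alpha$ runs over the roots of $z\g[[z]]$. Exactly $\ell=\ell(w)$ even coordinates $u_1,\dots,u_\ell$ have $w\alpha<0$. Their common zero locus is an Iwahori orbit of codimension $\ell$, and these orbits stratify $\cX^\sharp$. By the \v Cech complex of the $u_i$, the local cohomology of $\cL\otimes\cE$ along such an orbit lies in degree $\ell$ only. It equals
\begin{equation}\label{Cw}
C_w(E)=\Gamma[u_1^{-1},\dots,u_\ell^{-1}]\Big/\sum_i\Gamma[u_j^{-1}:j\ne i],\qquad \Gamma=\Gamma(w\cU,\cL\otimes\cE).
\end{equation}
The filtration by codimension therefore gives a complex
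\begin{equation}\label{cousin}
0\to C^0(E)\to C^1(E)\to\cdots,\qquad C^p(E)=\bigoplus_{\ell(w)=p}C_w(E),
\end{equation}
with cohomology $\cH^\bullet(E)$ and first term $C^0(E)=\mathbb V(E)^\vee$. It is a complex of $\hg$-modules, because $\hg$ acts on the sheaf.

Each $\cH^i(E)$ is integrable over $\hg^\sharp$. Indeed it is computed on any quasi-compact open union of strata containing those with $\ell\le i+1$. For each simple root of $\hg^\sharp$, this union can be chosen stable under the corresponding group $SL(2)$, which then acts algebraically on the cohomology. Conversely, an integrable submodule of $\mathbb V(E)^\vee$ is stable under representatives of $\widehat W$, so its elements are regular on every $w\cU$. Hence $\cH^0(E)$ is the maximal integrable submodule of $\mathbb V(E)^\vee$.

Finally we compute the character of $C_w(E)$. Let
\begin{equation}
\mathcal R=\frac{\prod_{\alpha>0\ \mathrm{even}}(1-e^{-\alpha})}{\prod_{\beta>0\ \mathrm{odd}}(1+e^{-\beta})}
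\end{equation}
be the Weyl denominator of $\g$, and $\widehat{\mathcal R}$ that of $\hg$. Since $\sum_{j\ge1}u^{-j}=-1/(1-u)$, equation (\ref{Cw}) gives
\begin{equation}\label{char0}
\ch C_w(E)=(-1)^{\ell(w)}\,w\bigl(e^{K\Lambda_0}\ch E\cdot\mathcal R/\widehat{\mathcal R}\bigr),
\end{equation}
expanded in negative roots. The product $e^{\widehat\rho}\widehat{\mathcal R}$ is anti-invariant under $\widehat W$ \cite{GK}, so
\begin{equation}\label{char}
e^{\widehat\rho}\,\widehat{\mathcal R}\,\ch C_w(E)=w\bigl(e^{\rho+k\Lambda_0}\,\mathcal R\,\ch E\bigr).
\end{equation}

The roots of $\g$ that $w$ makes positive form another positive system, with the same even roots. The rational function $e^\rho\mathcal R$ is the same for both systems. Expand $\ch E$ in Verma characters for the new system, with shifted highest weights $\zeta$ and coefficients $c_\zeta$. Then (\ref{char}) says
\begin{equation}\label{verma}
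\ch C_w(E)=\sum_\zeta c_\zeta\,\ch\mathbb M\bigl(w(\zeta+k\Lambda_0)\bigr),
\end{equation}
where every $\zeta$ has the central character of $E$. Irreducible characters are linearly independent. So every composition factor of $C_w(E)$ is a composition factor of one of these Verma modules.

\section{Supergroup WZW Models}\label{s4}

\subsection{The chiral algebra}\label{vac}

Take $E=\mathbb C$ and $K\ge0$, and put $\lambda=\rho+k\Lambda_0$. We adapt the Casimir argument used for characters in \cite{GK} to the individual terms of (\ref{cousin}).

By (i), $\lambda=K\Lambda_0+\widehat\rho$ is dominant for $\hg^\sharp$. By (iii), $(\lambda,\alpha_0)$ equals $K+1$ or $k$, and so it is positive. The stabilizer of $\lambda$ is therefore contained in the finite Weyl group. Hence $\lambda-w\lambda$ is a non-negative combination of simple roots of $\hg^\sharp$, and it vanishes only for $w=1$.

Let $\xi$ be the shifted highest weight of a composition factor of $\cH^i(\mathbb C)$. This factor occurs in some $C_w(\mathbb C)$ with $\ell(w)=i$. We claim that
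\begin{equation}\label{three}
(\xi,\xi)=(\lambda,\lambda),\qquad \xi\le w\lambda,\qquad (\xi,\alpha)\ge0\ \text{ for all simple roots $\alpha$ of }\hg^\sharp .
\end{equation}
The first relation follows from (\ref{verma}). The second follows from (\ref{char}). There $w$ keeps the even roots in $\mathcal R$ positive, and the expansion of $1/(1+e^{-w\beta})$ contains only non-positive weights for either sign of $w\beta$. The third follows from integrability and (i).

By (ii) we can write
\begin{equation}
\lambda-\xi=(\lambda-w\lambda)+(w\lambda-\xi)=\gamma+s ,
\end{equation}
where $s\in\mathbb ZS$ and $\gamma$ is a non-negative combination of simple roots of $\hg^\sharp$. Moreover $\gamma\ne0$ if $w\ne1$. Since $(s,s)=(\lambda,s)=0$,
\begin{equation}
(\lambda,\lambda)=(\lambda-s,\lambda-s)=(\xi,\xi)+2(\xi,\gamma)+(\gamma,\gamma).
\end{equation}
By (\ref{three}) the last two terms add up to zero. Both are non-negative, so both vanish. From $(\gamma,\gamma)=0$ we get $\gamma=c\,\delta$. Then $(\xi,\gamma)=ck$ forces $\gamma=0$.

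It follows that $w=1$, so $i=0$. It also follows that $\xi=\lambda-s$ has energy zero. The only state of energy zero in $C^0(\mathbb C)$ is the vacuum. Its weight does not occur in $C^1(\mathbb C)$, by the bound $\xi\le w\lambda$, so it survives in cohomology. Hence $\cH^0(\mathbb C)$ has exactly one composition factor, namely $L(\mathbb C)$.

Next let $K<0$. The weights of $\cH^i$ are bounded above by (\ref{char}). If $\cH^i$ were non-zero, it would contain an integrable highest weight vector for $\hg^\sharp$ at negative level, which is impossible. The same reasoning applies to the whole Grassmannian $\cX$ when $K\ge1$ and there is a second factor $\mathfrak{sl}(M)$ with $M\ge2$. In that case the construction of section \ref{complex} makes the cohomology integrable for this factor too, at level $-K$. We have proved the following.

\begin{theorem}\label{t1}
Let $\g$ be one of the superalgebras (\ref{table}) and $k\ge1$.
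\begin{enumerate}
\item[(a)] If $k\ge h^\vee$, then $\cH^i(\mathbb C)=0$ for $i>0$ and $\cH^0(\mathbb C)=L(\mathbb C)$.
\item[(b)] If $k<h^\vee$, then $\cH^i(\mathbb C)=0$ for all $i$.
\item[(c)] If $k>h^\vee$ and $\g_0$ has two simple factors, then $H^i(\cX,\cL)=0$ for all $i$.
\end{enumerate}
\end{theorem}

In case (a) the perturbative algebra maps onto the exact one, so the operator products are determined as well. The boundary algebra is the simple affine vertex superalgebra of $\g$, which is the chiral algebra of the supergroup WZW model. The threshold between (a) and (b) is $N-M\le k$, or $r\le k$. These are the bounds for unbroken supersymmetry that were found from branes in \cite{ABJ}, and they were not an input here.

For the ABJM model, the automorphism $x\mapsto x+\frac1{2k}(\str x)\mathbf 1$ identifies $\kappa$ with $k\str$. The level is therefore $k$, as proposed in \cite{OS}. At $k=1$, the algebra of $N$ topological M-strings is the neutral sector of $N$ complex fermions and $N$ $\beta\gamma$ pairs, by the free field realization of \cite{KW}. For the BLG model at $k=1$ we obtain the integrable vacuum module of $\widehat{\mathfrak{psl}}(2|2)_1$.

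\subsection{Wilson lines and primary fields}

Now let $\g=\mathfrak{gl}(N|M)$ and $V=\mathbb C^{N|M}$. Tensor powers of $V$ are completely reducible. Their irreducible summands $V_Y$ are labelled by Young diagrams with $Y_{N+1}\le M$, and they obey the Pieri rule \cite{BR,CW}. These representations label the half-BPS Wilson lines of the ABJ(M) model \cite{DT}.

The argument of section \ref{vac} used $(\lambda,S)=0$, which fails for general $V_Y$. We will instead add one column at a time by tensoring with free fields, a form of the Jantzen-Zuckerman translation principle. The Casimir operator cannot separate the resulting terms throughout the range (\ref{alcove}), so we need a finer invariant.

Assign to a shifted weight $\xi$ the entries
\begin{equation}
a_i=(\xi,\epsilon_i)-(\rho,\epsilon_1),\qquad b_l=(\xi,\delta_l)-(\rho,\epsilon_1).
\end{equation}
For the vacuum, $b_l=0$ and $\min(0,1-h^\vee)\le a_i\le0$. The highest weight of $V_Y$ for the order (\ref{order}) is found by filling the first row with $\epsilon_1$, the rest of the first column with $\delta_1$, and so on \cite{CW}. For $Y\ne\emptyset$ its entries therefore satisfy
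\begin{equation}\label{entries}
\min(0,1-h^\vee)\le a_i\le Y_1,\qquad 1-Y_1^T\le b_l\le0 .
\end{equation}
Fix $Y\ne\emptyset$ obeying (\ref{alcove}), and put $\tau=Y_1+\frac12$. Then all these entries lie in $[\tau-k+\frac12,\tau-\frac12]$. This is the sense in which (\ref{alcove}) is the fundamental alcove.

\paragraph{The invariant.}
Write $(u)_+=\max(u,0)$. For a shifted weight of energy $n$, define
\begin{equation}\label{J}
\begin{aligned}
\phi(u)&=\sum_{j\ge0}\bigl[(u-\tau-jk)_++(\tau-k-jk-u)_+\bigr],\\
J(\xi)&=\sum_i\phi(a_i)-\sum_l\phi(b_l)-n .
\end{aligned}
\end{equation}
The function $\phi$ is non-negative and vanishes on $[\tau-k,\tau]$, so $J=0$ for the highest weight of $V_Y$.

The slope of $\phi$ jumps by one at each point of $\tau+k\mathbb Z$. Hence $\phi(u)-u^2/2k$ is a linear function plus a $k$-periodic function $p$. Up to a constant, $J$ is therefore a linear combination of
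\begin{equation}\label{inv}
(\xi,\xi),\qquad \sum_i a_i-\sum_l b_l,\qquad \sum_i p(a_i)-\sum_l p(b_l).
\end{equation}

We recall two standard facts. First, two weights of $\g$ have the same central character exactly when the multisets $\{a_i\}$ and $\{b_l\}$ leave the same remainder after common entries are cancelled \cite{CW}. So at fixed energy $J$ depends only on the central character.

Second, there is the Kac-Kazhdan theorem \cite{KK}, in its extension to superalgebras \cite{Gor}.\footnote{Its proof uses the Casimir operator and the leading term of the Shapovalov determinant. It therefore applies to $\widehat{\mathfrak{gl}}(N|M)$ at level $\kappa$, including $N=M$. The imaginary roots contribute only factors that are non-zero for $k\ne0$.} For $k\ne0$, every composition factor of $\mathbb M(\xi)$ is reached from $\xi$ by a chain of steps of two kinds. One is a reflection in a real even root. The other subtracts an odd root orthogonal to the current weight.

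A reflection permutes the $a_i$, or the $b_l$, modulo $k$. An odd step shifts a pair $a_i\equiv b_l \pmod k$ by the same amount. Both steps preserve the three quantities (\ref{inv}), and so does $\widehat W$. By (\ref{verma}), \emph{all composition factors of $C_w(E)$ have the same value of $J$ as the highest weight of $E$.} Placing $E$ at energy $n$ lowers this value by $n$.

\paragraph{Free fields.}
Consider $N$ complex fermions and $M$ $\beta\gamma$ pairs with half-integer modes. Their bilinears generate $\widehat{\mathfrak{gl}}(N|M)$ at level $\str$ \cite{KW}. The sector of charge $m$ is integrable over $\hg^\sharp$, and its lowest states form $\Lambda^mV$, at energy $m/2$. Let $\mathcal F$ be the irreducible subquotient with these lowest states. Write $\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$, with energy measured from $m/2$.

A state with fermion charges $f_i$ and boson charges $f'_l$ has total energy at least $\frac12\sum f_i^2+\frac12\sum|f'_l|$, while $\sum f_i+\sum f'_l=m$. Hence every weight $f$ of $\mathcal F_n$ obeys
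\begin{equation}\label{energy}
n\ge\tfrac12\sum_i f_i(f_i-1).
\end{equation}

\paragraph{Adding a column.}
Let $Y'$ be $Y$ without its last column, and let $m$ be the length of that column. Then $Y'$ obeys (\ref{alcove}) at level $k-1\ge1$. By induction on $Y_1$, starting from Theorem \ref{t1}(a), we may assume that the complex $C^\bullet_{k-1}(V_{Y'})$ has cohomology $L(V_{Y'})$ in degree zero and no other cohomology. The subscript records the Chern-Simons level.

Every composition factor of the $\g$-module $V_{Y'}\otimes\mathcal F_n$ has the central character of the highest weight of $V_{Y'}$ plus a weight $f$ of $\mathcal F_n$. The entries $a_i$ of $Y'$ lie in $[\tau-k+\frac12,\tau-\frac32]$. Since $k\ge1$, the definition (\ref{J}) gives
\begin{equation}
\phi(a_i+f_i)\le
\begin{cases}
\frac12(f_i-1)^2,& f_i\ge2,\\
0,& f_i=0,1,\\
\frac12 f_i^2,& f_i\le-1 .
\end{cases}
\end{equation}
In the first and third cases this is strictly less than $\frac12f_i(f_i-1)$.

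Now use $J\le\sum_i\phi(a_i+f_i)-n$. If every $f_i$ is $0$ or $1$, then $J\le-n$. Otherwise $J<0$ by (\ref{energy}). Thus
\begin{equation}\label{sep}
J\le0\ \text{ on }V_{Y'}\otimes\mathcal F_0,\qquad J<0\ \text{ on }V_{Y'}\otimes\mathcal F_n\ \text{ for }n\ge1 .
\end{equation}
Let $E_0$ be the sum of the summands of $V_{Y'}\otimes\Lambda^mV$ that have $J=0$. It contains $V_Y$, by the Pieri rule.

Because $\mathcal F$ is integrable, it consists of global sections on $\cX^\sharp$ of the bundle associated with $\Lambda^mV$ at level $\str$. These sections generate the bundle. On $\cU$ the lowest states already do so, and the other cells are translates of $\cU$. Multiplying sections and projecting to $E_0$ gives a $\hg$-equivariant surjection of sheaves. The functor (\ref{Cw}) is right exact, so we obtain an exact sequence of complexes
\begin{equation}\label{ses}
0\to\mathcal K^\bullet\to C^\bullet_{k-1}(V_{Y'})\otimes\mathcal F\to C^\bullet_k(E_0)\to0 .
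\end{equation}

The character of $\mathcal F$ is invariant under $\widehat W$. By (\ref{char0}), the middle term of (\ref{ses}) therefore has the same character as $\bigoplus_nC_k^\bullet(V_{Y'}\otimes\mathcal F_n)$, with the $n$th summand placed at energy $n$. It follows from (\ref{sep}) that every composition factor of $\mathcal K^\bullet$ has $J<0$. Every composition factor of $C_k^\bullet(E_0)$ has $J=0$.

All connecting maps in the long exact sequence of (\ref{ses}) must then vanish. So $\cH^i(E_0)=0$ for $i>0$. There is also a surjection
\begin{equation}
L(V_{Y'})\otimes\mathcal F\longrightarrow Q=\cH^0(E_0),
\end{equation}
whose kernel has only composition factors with $J<0$.

The module on the left is isomorphic to its contragredient, so it contains $Q^\vee$. This submodule has only composition factors with $J=0$, so it meets the kernel trivially. Comparing characters gives $Q^\vee\cong Q$.

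Now $Q\subset\mathbb V(E_0)^\vee$, and the states of energy zero in $Q$ form $E_0$. Hence every non-zero submodule of $Q$ meets $E_0$, while $Q\cong Q^\vee$ is generated by $E_0$. The direct summand $\cH^0(V_Y)$ inherits both properties, and $V_Y$ is irreducible. So $\cH^0(V_Y)$ is irreducible, which completes the induction.

\begin{theorem}\label{t2}
Let $\g=\mathfrak{gl}(N|M)$ with $N\ge M\ge1$ and $N\ge2$, and let $k\ge1$. For every Young diagram with $Y_{N+1}\le M$ that satisfies (\ref{alcove}),
\begin{equation}
\cH^0(V_Y)=L(V_Y),\qquad \cH^i(V_Y)=0\quad\text{for }i>0 .
\end{equation}
\end{theorem}

For $N=M$ the atypicality of $V_Y$ is $N$ minus the number of diagonal boxes of $Y$. So every degree of atypicality occurs once $k\ge2N$. When $Y_1^T\le N-M$, condition (\ref{alcove}) reduces to $Y_1\le K$, the familiar bound for $SU(N)_K$.

\subsection{Half-indices}

The Euler characteristic of (\ref{cousin}) is the half-index of \cite{DGP}, with the flux sum restricted to $\g^\sharp$. By Theorem \ref{t2} it is the supercharacter of a single irreducible module. Write $(u)_\infty=\prod_{j\ge0}(1-uq^j)$, and let $s_Y(x|y)$ be the supercharacter of $V_Y$. Then (\ref{char0}) gives
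\begin{equation}\label{index}
\begin{aligned}
\mathrm{sch}\,L(V_Y)={}&\frac{1}{(q)_\infty^{N+M}\prod_{l\ne l'}(qy_l/y_{l'})_\infty}
\sum_{\substack{\mathfrak m\in\mathbb Z^N\\ \sum\mathfrak m_i=0}}
q^{K\mathfrak m^2/2}\,x^{K\mathfrak m}\,s_Y(q^{\mathfrak m}x|y)\\
&\times\frac{\prod_{i,l}(q^{1+\mathfrak m_i}x_i/y_l)_\infty\,(q^{1-\mathfrak m_i}y_l/x_i)_\infty}
{\prod_{i\ne j}(q^{1+\mathfrak m_i-\mathfrak m_j}x_i/x_j)_\infty}.
\end{aligned}
\end{equation}
Each term is expanded in $q$ and in $x_j/x_i$ for $i<j$. For $Y=\emptyset$ this is the Kac-Wakimoto formula for the vacuum module. The characters used as indices in \cite{OS2} are sums of this kind, and we see that the sum over translations in such a formula is the sum over boundary monopoles.

\section{Discussion}\label{s5}

We have shown that the twisted $\mathcal N\ge6$ theories with the boundary condition (\ref{bc}) have the chiral algebra of the supergroup WZW model, once boundary monopoles are included by (\ref{def}). In the unitary theories, the Wilson lines in the alcove give its primary fields.

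The derivation has limits. We have not derived the prescription (\ref{def}) from the untwisted path integral. Theorem \ref{t1}(c) shows that the restriction on the monopoles matters. Nor have we derived (\ref{bc}) from M-theory. The identification with the M2-M5-M5$'$ system rests on \cite{OS}.

Some cases are not covered. Outside the alcove an entry $a_i$ can differ from an entry $b_l$ by a non-zero multiple of $k$, and the estimate (\ref{sep}) no longer applies. Mixed tensor representations are not completely reducible, so the induction would have to be carried out block by block. If the positive-level factor has the smaller rank, no ordering satisfies (i) and (ii). Each of these cases still has the complex (\ref{cousin}), and its cohomology is an open problem.

Finally, our results concern one chiral half of the WZW model. The full theory on an interval requires a pairing of the modules at the two ends, which in a logarithmic theory involves indecomposable modules. It would be interesting to find these among the cohomology groups of Wilson lines outside the alcove.

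\end{document}
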